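\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}^{\pm}}
\newcommand{\dia}{\mathsf{S}}
\newcommand{\marked}{\mathbb{M}}
\newcommand{\orb}{\mathbb{O}}
\newcommand{\surf}{\mathbf{\Sigma}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Sph}{\operatorname{Sph}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\im}{\operatorname{Im}}

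\begin{document}

\title[Stability conditions for SPs arising from orbifolds]{Stability conditions for species with potential arising from surfaces with orbifold points of order 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Bridgeland--Smith correspondence to species with potential. Take any of the matrices that Felikson--Shapiro--Tumarkin attach to a triangulated surface with orbifold points of order 2, and any non-degenerate species with potential realizing it. We show that the principal component of the space of stability conditions on its 3-Calabi--Yau category, modulo spherical twists, is the space of marked signed quadratic differentials with simple poles at the orbifold points. Once-punctured closed surfaces and finitely many small surfaces are excluded.

The result follows from a comparison theorem valid for every skew-symmetrizable matrix with dense $g$-vector fan: the stability space modulo spherical twists depends only on the diagram of the matrix. It is therefore independent of the potential, the species and the ground field, and it is unchanged by Langlands duality.
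\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the principal applications of the quivers with potential (QPs) of triangulated surfaces is the theorem of Bridgeland and Smith \cite{BS}, which identifies spaces of stability conditions on their 3-Calabi--Yau categories with moduli spaces of quadratic differentials. Geuenich and Labardini-Fragoso \cite{GLF1,GLF2} have extended the construction of these QPs to surfaces with orbifold points of order 2, where species with potential (SPs) take the place of QPs. Here we determine the stability spaces of such SPs. The main result (Theorem \ref{thm:main}) is an isomorphism
\[
\Stab^\circ(\D(A,S))\,/\,\Sph(\D(A,S))\;\cong\;\QQ(\surf),
\]
whose right-hand side parametrizes quadratic differentials with a simple pole at each orbifold point of $\surf$. It holds for every choice of weights at the orbifold points and every non-degenerate SP $(A,S)$ realizing the corresponding matrix, with or without punctures or boundary.

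A triangulation with $r$ orbifold points has $2^r$ choices of weights, each giving an exchange matrix \cite{FeShTu}. A matrix may have several species realizations, and a species may carry inequivalent non-degenerate potentials. The resulting categories can be quite different. Even for the torus with one boundary component and one marked point, one non-degenerate potential has a tame Jacobian algebra and another has a wild one \cite{GLS}. What all the choices share is the \emph{diagram}, which records the signs of the entries $b_{ij}$ and the products $b_{ij}b_{ji}$. Our comparison theorem (Theorem \ref{thm:comparison}) says that when the $g$-vector fan is dense, the diagram alone determines the stability space modulo spherical twists. This also covers several exceptional types that do not come from surfaces.

The diagram clearly governs the stability conditions whose hearts are reached by finitely many simple tilts. The difficulty lies in the limits of such points. Whether a limit exists depends on all semistable objects, including those that move in families, and these do depend on the potential and on the species. We avoid classifying them. We show that the \emph{inclusion order} among the torsion pairs reached by mutation depends only on the diagram. When the fan is dense, this order determines Bridgeland's metric locally, and the metric determines how far a stability condition can be deformed.

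The geometric input is the theorem of \cite{BS}, in the marked form given by Allegretti \cite{All}. We use it and do not reprove it. The idea of starting from a dense union of chambers and extending by a metric argument is also taken from \cite{BS}. Density of the fan for surfaces and orbifolds is due to Yurikusa \cite{Yu1,Yu2}. The recurrence with which we compute the order is a variant of the mutation rules for the $E$-invariant of Derksen--Weyman--Zelevinsky \cite{DWZ2} and the $F$-invariant of Cao \cite{Cao}. Stability conditions under extension of scalars and under folding were studied by Sosna \cite{Sos} and Chang--Qiu \cite{CQ}. Those methods compare a category with its own unfolding, whereas Theorem \ref{thm:comparison} requires no functor between the two categories. Differentials with simple poles occur as stability conditions on other categories in \cite{HKK,Hai,CHQ}.

Some questions are not settled here. We do not treat once-punctured closed surfaces, whose fans are not dense, and we do not decide whether $\Stab^\circ$ is simply connected. Nor do we construct non-degenerate SPs. They are provided by \cite[Corollary 8.5]{GLF1} for one choice of weights, and by \cite{GLF2} for all weights on unpunctured surfaces.

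The paper is arranged as follows. Section \ref{sec:background} fixes notation for quadratic differentials, diagrams, SPs and stability conditions. Section \ref{sec:hearts} introduces \emph{models} of a diagram, a notion that covers both SPs and unfolded QPs. It also states the two facts about hearts on which everything rests, Propositions \ref{prop:order} and \ref{prop:seeds}. Section \ref{sec:comparison} proves the comparison theorem. In Section \ref{sec:orbifolds} we apply it to a given SP and to the QP of the surface in which the orbifold points have been turned into punctures, and obtain the main result. Section \ref{sec:examples} contains examples. The proofs of Propositions \ref{prop:order} and \ref{prop:seeds} are postponed to Section \ref{sec:technical}.

\section{Background}\label{sec:background}

\subsection{Surfaces with orbifold points and quadratic differentials}\label{subsec:surfaces}

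Let $\surf=(\Sigma,\marked,\orb)$ be a surface with marked points and orbifold points of order 2. Thus $\Sigma$ is a compact connected oriented surface, $\marked\neq\varnothing$ is a finite set meeting every boundary component, and $\orb$ is a finite set of interior points disjoint from $\marked$. The interior points of $\marked$ are the punctures. We refer to \cite{FeShTu,GLF1} for tagged triangulations $\tau$, for pending arcs (those ending at a point of $\orb$), and for the matrix $B(\tau,\omega)$ attached to $\tau$ and to a weight function $\omega:\orb\to\{\frac12,2\}$.

\begin{defi}
A \emph{marked signed differential} on $\surf$ consists of:
\begin{itemize}
\item a compact Riemann surface with a meromorphic quadratic differential $\varphi$ whose zeros are simple;
\item an isotopy class of orientation-preserving diffeomorphisms from $\Sigma$ to the oriented real blow-up of the Riemann surface at the poles of order at least 3;
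\item a choice of sign for the residue of $\sqrt{\varphi}$ at each double pole.
\end{itemize}
The diffeomorphisms must take the marked points on $\partial\Sigma$ bijectively to the asymptotic horizontal directions, and the punctures and orbifold points bijectively to the poles of order 1 or 2. The orbifold points must go to simple poles. We write $\QQ(\surf)$ for the space of isomorphism classes of these data.
\end{defi}

For $\orb=\varnothing$ this is the space considered in \cite{All}. In general, put $\widetilde{\surf}=(\Sigma,\marked\cup\orb,\varnothing)$. Then $\QQ(\surf)$ is the subspace of $\QQ(\widetilde{\surf})$ on which the residues at the points of $\orb$ vanish.

\subsection{Diagrams and $g$-vector fans}

The \emph{diagram} of a skew-symmetrizable $n\times n$ matrix $B$ is the real skew-symmetric matrix $\dia=(s_{ij})$ with
\[
s_{ij}=\operatorname{sgn}(b_{ij})\sqrt{|b_{ij}b_{ji}|}.
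\]
It is conjugate to $B$ by a positive diagonal matrix, so it mutates by the usual rule. The matrix $B$ and its Langlands dual $-B^{T}$ have the same diagram. So do all the matrices $B(\tau,\omega)$ for a fixed $\tau$ \cite{FeShTu}.

A \emph{word} is a finite sequence of elements of $\{1,\dots,n\}$. A \emph{signed word} is a finite sequence of pairs $(k,\varepsilon)$ with $\varepsilon=\pm1$. For a signed word $w$, let $\dia^w=(s^w_{ij})$ be the result of mutating $\dia$ along its underlying word. Define a basis $\gamma^w_1,\dots,\gamma^w_n$ of $\R^n$ by taking the standard basis for $w=\varnothing$ and setting
\begin{equation}\label{eq:basis}
\gamma^{w(k,\varepsilon)}_k=-\gamma^w_k,\qquad
\gamma^{w(k,\varepsilon)}_j=\gamma^w_j+[\varepsilon s^w_{kj}]_+\,\gamma^w_k\quad(j\neq k),
\end{equation}
where $[x]_+=\max(x,0)$. Put
\[
C_w=\{\theta\in\Hom(\R^n,\R)\mid \theta(\gamma^w_i)>0\text{ for all }i\}.
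\]
For a word $t$, let $w*t$ be the signed word obtained by appending the letters of $t$ to $w$ one at a time. A letter $k$ receives the sign $+$ if the current $k^{\rm th}$ basis vector has non-negative coordinates in the basis $\gamma^w$, and the sign $-$ otherwise. We write $w\circ t$ for the signed word produced by the opposite rule.

Up to positive rescalings, the vectors $\gamma_i^{\varnothing*t}$ are the $c$-vectors of $B$. By sign-coherence and tropical duality \cite{GHKK,NZ}, the cones $C_{\varnothing*t}$ are the interiors of the maximal $g$-vector cones, up to a rescaling of the coordinates.

\begin{defi}
The diagram $\dia$ has \emph{dense fan} if $\bigcup_t C_{w*t}$ is dense in $\Hom(\R^n,\R)$ for every $w$.
\end{defi}

It suffices to check this for $w=\varnothing$, because a change of initial seed transforms the fan by a piecewise linear homeomorphism \cite{NZ}.

\begin{thm}[\cite{Yu1,Yu2}]\label{thm:dense}
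Unless $\partial\Sigma=\varnothing$ and $|\marked|=1$, the diagram of $B(\tau,\omega)$ has dense fan.
\end{thm}

\subsection{Species with potential and their categories}\label{subsec:SP}

For a QP $(Q,W)$ over a field, let $\Gamma(Q,W)$ be its complete Ginzburg dg algebra. Let $\D(Q,W)$ be the derived category of dg modules with finite-dimensional total cohomology. This category is 3-Calabi--Yau, and it has a standard heart whose simple objects correspond to the vertices of $Q$. If $Q$ has no loops and no 2-cycles through $k$, there are two equivalences between the derived categories of $\Gamma(\mu_k(Q,W))$ and $\Gamma(Q,W)$. They send the standard heart to the two tilts at the $k^{\rm th}$ simple object \cite{KY}.

We use SPs in the sense of \cite[Section 3]{GLF1}. Thus $E/F$ is a cyclic Galois extension, $F$ contains a primitive root of unity of order $[E:F]$, and $R=\bigoplus_iF_i$ for intermediate fields $F_i$ of degree $d_i$ over $F$. The species $A$ is an $R$-$R$-bimodule and $S$ is a potential on it. An SP is \emph{non-degenerate} if it and all its iterated mutations are 2-acyclic.

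We have $F_i\otimes_FE\cong E^{d_i}$. Hence $(A,S)\otimes_FE$ is a QP $(Q,W)$ over $E$, which we call the \emph{split QP}. It has $d_i$ vertices above $i$, and $\operatorname{Gal}(E/F)$ permutes them transitively. The Ginzburg construction does not depend on a basis of the arrow space, so the Galois group acts semilinearly on $\Gamma(Q,W)$. We let $\Gamma(A,S)$ be the dg $F$-algebra of invariants, and $\D(A,S)$ its finite-dimensional derived category. Since $\Gamma(A,S)\otimes_FE=\Gamma(Q,W)$, we have
\begin{equation}\label{eq:basechange}
\Hom(X\otimes_FE,\,Y\otimes_FE)=\Hom(X,Y)\otimes_FE\qquad\text{for }X,Y\in\D(A,S).
\end{equation}

The premutation of an SP at $k$ is built from the bimodule $Ae_kA$, the duals of $Ae_k$ and $e_kA$, and their canonical elements; see \cite[Section 10.2]{GLF1}. These commute with extension of scalars, up to a rescaling of the new arrows. Trivial and reduced SPs stay trivial and reduced. So the split QP of $\mu_k(A,S)$ is right-equivalent to the mutation \cite{DWZ1} of $(Q,W)$ at all the vertices above $k$.

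\subsection{Stability conditions}

All hearts are hearts of bounded t-structures. We write $\HH\leq\HH'$ if $\HH'$ lies in the extension closure of the $\HH[m]$ with $m\geq0$. Equivalently, $\Hom(\HH',\HH[m])=0$ for all $m<0$. The hearts between $\HH$ and $\HH[1]$ are the tilts $\langle\mathcal F[1],\mathcal T\rangle$ at the torsion pairs $(\mathcal T,\mathcal F)$ of $\HH$.

All stability conditions $\sigma=(Z,\PP)$ are assumed to have the support property. If $\HH$ has finite length and finitely many simple objects, any $Z$ sending these into the upper half plane defines a stability condition with $\PP(0,1]=\HH$. For $U\in\Hom(K(\D),\C)$ put
\[
\|U\|_\sigma=\sup\bigl\{\,|U(M)|/|Z(M)|\ \bigm|\ M\neq0\text{ is $\sigma$-semistable}\bigr\}<\infty.
\]
The distance between two slicings can be written as
\begin{equation}\label{eq:distance}
d(\sigma_1,\sigma_2)=\inf\bigl\{\epsilon>0\bigm|
\PP_1(>\psi+\epsilon)\subseteq\PP_2(>\psi)\text{ and }\PP_2(>\psi+\epsilon)\subseteq\PP_1(>\psi)\text{ for all }\psi\bigr\}.
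\end{equation}
By monotonicity, rational values of $\epsilon$ and $\psi$ suffice in this formula.

\begin{thm}[{\cite[Sections 6 and 7]{Br}; see also \cite{Bay}}]\label{thm:deform}
The space $\Stab(\D)$ is Hausdorff, and $\sigma\mapsto Z$ is a local homeomorphism to $\Hom(K(\D),\C)$. The functions $d$ and $\sigma\mapsto\|U\|_\sigma$ are continuous. If $0<\epsilon<\frac18$ and $\|U\|_\sigma<\sin(\pi\epsilon)$, there is a unique stability condition with central charge $Z+U$ at distance less than $\epsilon$ from $\sigma$, and it depends continuously on $U$.
\end{thm}

\section{Some general considerations regarding hearts}\label{sec:hearts}

\begin{defi}
A \emph{QP with blocks} is a QP whose vertex set is partitioned into non-empty blocks $1,\dots,n$, such that the following hold for it and for every QP obtained from it by mutating at entire blocks:
\begin{itemize}
\item no arrow has both ends in the same block;
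\item all arrows between two given blocks point in the same direction;
\item the number of arrows between a vertex of block $j$ and the whole of block $k$ depends only on $j$ and $k$.
\end{itemize}
\end{defi}

Let $n_i$ be the size of block $i$, and let $S_i$ be the direct sum of the simple objects in it. The \emph{diagram} of a QP with blocks is given by
\[
s_{kj}=\frac{\dim\Ext^1(S_j,S_k)-\dim\Ext^1(S_k,S_j)}{\sqrt{n_jn_k}}.
\]
Block mutation changes it by matrix mutation. By Subsection \ref{subsec:SP}, the split QP of a non-degenerate SP realizing $B$ is a QP with blocks, with $n_i=d_i$. It has $d_i|b_{ij}|=d_j|b_{ji}|$ arrows between blocks $i$ and $j$. So its diagram is that of $B$, up to a global sign that depends on the use of left or right modules. We choose the side for which the sign is $+$.

\begin{defi}
A \emph{model} of a diagram $\dia$ is a category $\D$ of one of the following two kinds:
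\begin{enumerate}
\item $\D(Q,W)$, for a QP with blocks with diagram $\dia$; we then put $\lambda_i=1/\sqrt{n_i}$;
\item $\D(A,S)$, for a non-degenerate SP realizing a matrix with diagram $\dia$; each simple object then forms a block by itself, and $\lambda_i=\sqrt{d_i}$.
\end{enumerate}
Let $V=\Hom_\R(\R^n,\C)$. For $z\in V$, let $Z_z:K(\D)\to\C$ be the homomorphism taking the value $\lambda_iz(\gamma^\varnothing_i)$ on every simple object in block $i$ of the standard heart $\HH_\varnothing$.
\end{defi}

The \emph{forward tilt} of a heart at block $k$ is its tilt at the torsion pair with $\mathcal F=\add S_k$. The \emph{backward tilt} is the inverse operation. We define $\HH_{w(k,+)}$ and $\HH_{w(k,-)}$ recursively as the forward and backward tilts of $\HH_w$ at block $k$. The next lemma justifies the recursion.

\begin{lemma}\label{lemma:hearts}
Let $\D$ be a model of $\dia$.
\begin{enumerate}
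\item Each $\HH_w$ has finite length. Its simple objects fall into $n$ blocks, and $Z_z$ takes the value $\lambda_iz(\gamma^w_i)$ on those in block $i$.
\item For every word $t$ we have $\HH_w\leq\HH_{w*t}\leq\HH_w[1]$ and $\HH_w[-1]\leq\HH_{w\circ t}\leq\HH_w$.
\item The product of the spherical twists at the simple objects in block $k$ of $\HH_w$ takes $\HH_{w(k,+)}$ to $\HH_{w(k,-)}$, preserving the labels of the blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first a QP with blocks. The simple objects in a block are mutually orthogonal, so a block tilt is a sequence of simple tilts, and \cite{KY} applies to each of them. The forward tilt replaces each simple object of block $k$ by its shift $[1]$. It replaces a simple object $X$ of block $j\neq k$ by the universal extension $0\to Y\to X'\to X\to0$ with $Y\in\add S_k$. Here $Y$ has length $[s^w_{kj}]_+\lambda_j/\lambda_k$. The backward tilt is dual. Comparing with \eqref{eq:basis} gives (1). Part (3) follows from the same description; see \cite[Proposition 7.1]{BS}.

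For an SP, suppose inductively that $-\otimes_FE$ is t-exact for the hearts indexed by $w$, and that it takes the $i^{\rm th}$ simple object to the sum of the $i^{\rm th}$ block. By \eqref{eq:basechange} it respects the torsion pairs defining the tilts, and it respects the universal extensions. So it is exact and faithful on the tilted hearts, and these have finite length. It takes the shifted simple object and the universal extensions to the sums of the new blocks. As the Galois group is transitive on each block, these objects are simple, and there are no others. The twist at the $k^{\rm th}$ simple object, formed by tensoring over its endomorphism field, becomes the product of the twists at block $k$. Thus (1) and (3) follow from the first case.

For (2), let $\HH$ be a heart between $\HH_w$ and $\HH_w[1]$. Each simple object of $\HH$ lies in $\HH_w$ or in $\HH_w[1]$, according to the sign of its class. Tilting $\HH$ forward at simple objects lying in $\HH_w$, or backward at simple objects lying in $\HH_w[1]$, gives a heart in the same interval. By (1), this is the rule defining $w*t$. The argument for $w\circ t$ is the same.
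\end{proof}

Let $\Sph(\D)$ be the group of autoequivalences generated by the products of twists in (3), for all $w$ and $k$. By (1) and (3) it preserves the set of central charges $\{Z_z\mid z\in V\}$.

The following observation is a standard property of torsion pairs defined by linear functionals; compare \cite{Br2}.

\begin{lemma}\label{lemma:recognize}
Let $\HH_w\leq\HH\leq\HH_w[1]$ and $\theta\in C_{w*t}$. If $Z_\theta\geq0$ on $\HH$, then $\HH=\HH_{w*t}$.
\end{lemma}

\begin{proof}
Let $(\mathcal T,\mathcal F)$ and $(\mathcal T_t,\mathcal F_t)$ be the torsion pairs of $\HH_w$ that define $\HH$ and $\HH_{w*t}$. The function $Z_\theta$ is non-negative on $\mathcal T$ and negative on the non-zero objects of $\mathcal F_t$. Since $\mathcal T$ is closed under quotients, $\mathcal T\subseteq\mathcal T_t$. Dually, $\mathcal F\subseteq\mathcal F_t$. So the two torsion pairs coincide.
\end{proof}

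The next two propositions are proved in Section \ref{sec:technical}. Neither requires the fan to be dense.

\begin{prop}\label{prop:order}
Let $\D$ and $\D'$ be models of the same diagram, with hearts $\HH_w$ and $\HH'_w$. For every signed word $w$ and all words $t,u$,
\[
\HH_{w*t}\leq\HH_{w*u}\quad\Longleftrightarrow\quad\HH'_{w*t}\leq\HH'_{w*u}.
\]
\end{prop}

\begin{prop}\label{prop:seeds}
Let $\D$ be a model, and let $w_1,w_2$ be signed words with underlying words $t_1,t_2$. For a permutation $\nu$ of $\{1,\dots,n\}$, consider the condition
\begin{equation}\label{eq:sameseed}
\gamma_i^{\varnothing*t_1}=\gamma_{\nu(i)}^{\varnothing*t_2}\qquad\text{for all }i.
\end{equation}
\begin{enumerate}
\item If \eqref{eq:sameseed} holds, then $\lambda_i=\lambda_{\nu(i)}$ for all $i$, and some $\Phi\in\Sph(\D)$ takes $\HH_{w_1}$ to $\HH_{w_2}$ and block $i$ to block $\nu(i)$.
\item If $\Phi\in\Sph(\D)$ takes $\HH_{w_1}$ to $\HH_{w_2}$, then it takes blocks to blocks, by a permutation $\nu$ satisfying \eqref{eq:sameseed}. For a QP with blocks, this remains true if $\Phi$ is any product of spherical twists and their inverses.
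\end{enumerate}
\end{prop}

\section{Dense fans: the stability space depends only on the diagram}\label{sec:comparison}

Let $\D$ be a model. The stability conditions whose central charge is $Z_z$ for some $z\in V$ form a complex manifold, with local coordinate $z$. For $z\in V$ and $\phi\in\R$ write
\[
\theta_\phi(z)=\im(e^{-i\pi\phi}z)\in\Hom(\R^n,\R).
\]
Whenever $\theta_\phi(z)\in C_w$, there is a unique stability condition $\sigma(w,\phi,z)$ with central charge $Z_z$ and $\PP(\phi,\phi+1]=\HH_w$. Lemma \ref{lemma:recognize} gives
\begin{equation}\label{eq:rotate}
\sigma(w,\phi,z)=\sigma(w*t,\psi,z)\qquad\text{if }\phi\leq\psi\leq\phi+1\text{ and }\theta_\psi(z)\in C_{w*t}.
\end{equation}
For a fixed $w$, the points $\sigma(w,\phi,z)$ form a connected open set. By \eqref{eq:rotate} with $\psi=\phi+\frac12$, the sets attached to a heart and to one of its forward tilts meet. So all these points lie in one connected component, which we denote $\Stab^\circ(\D)$. It is preserved by the usual action of $\C$ and, by Lemma \ref{lemma:hearts}(3), by $\Sph(\D)$. For an SP every central charge has the form $Z_z$, so $\Stab^\circ(\D(A,S))$ is a connected component of the whole space $\Stab(\D(A,S))$.

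\begin{thm}\label{thm:comparison}
Let $\D$ and $\D'$ be models of the same diagram, possibly over different fields. Suppose that the diagram has dense fan. Then there are a connected complex manifold $Y$ and holomorphic covering maps
\[
\Stab^\circ(\D)\xleftarrow{\ p\ }Y\xrightarrow{\ p'\ }\Stab^\circ(\D')
\]
that commute with the maps to $V$ and with the actions of $\C$. They induce a homeomorphism
\[
\Stab^\circ(\D)/\Sph(\D)\;\cong\;\Stab^\circ(\D')/\Sph(\D').
\]
\end{thm}

The rest of this section is devoted to the proof. We use primes for objects attached to $\D'$. Call a pair of the form $(\sigma(w,\phi,z),\sigma'(w,\phi,z))$ \emph{matched}. Formula \eqref{eq:rotate} reads the same in both models. Hence the matched pairs form a connected open subset of the fiber product $\Stab^\circ(\D)\times_V\Stab^\circ(\D')$, and this subset is stable under $\C$. Let $Y$ be the connected component that contains it, and let $p,p'$ be the projections. They are local biholomorphisms.

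\subsection{Matched pairs are dense}

\begin{lemma}\label{lemma:dense}
The matched pairs are dense in $Y$.
\end{lemma}

\begin{proof}
Since $Y$ is connected, it is enough to show that the closure of the set of matched pairs is open. Let $\xi$ be a point of this closure. Choose an open neighborhood $N$ of $\xi$ such that $p(N)$ and $p'(N)$ have diameter less than $\frac14$ with respect to $d$. It contains a matched pair, say with data $(w,\phi,z_0)$.

Put $\psi=\phi+\frac12$, and let $(\sigma,\sigma')\in N$ lie over $z\in V$. The heart $\PP(\psi,\psi+1]$ of $\sigma$ lies between $\HH_w$ and $\HH_w[1]$, and $Z_{\theta_\psi(z)}$ is non-negative on it. The same holds for $\sigma'$. If $\theta_\psi(z)\in C_{w*t}$ for some $t$, then Lemma \ref{lemma:recognize} shows that $(\sigma,\sigma')$ is matched, with data $(w*t,\psi,z)$. The map $(\sigma,\sigma')\mapsto\theta_\psi(z)$ is open and the fan is dense. Therefore the matched pairs are dense in $N$.
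\end{proof}

\subsection{The two metrics agree}

\begin{lemma}\label{lemma:distance}
If $\theta_\phi(z_1)$ and $\theta_\phi(z_2)$ belong to $C_w$, then
\[
d\bigl(\sigma(w,\phi,z_1),\sigma(w,\phi,z_2)\bigr)=d\bigl(\sigma'(w,\phi,z_1),\sigma'(w,\phi,z_2)\bigr).
\]
\end{lemma}

\begin{proof}
After a rotation we have $\phi=0$. For each rational $\psi\in(0,1)$, the condition $\theta_\psi(z)\in\bigcup_tC_{w*t}$ defines a dense open subset of $V$. By Baire's theorem and the continuity of $d$, we may assume that $z_1$ and $z_2$ satisfy all of these conditions.

By \eqref{eq:rotate}, for rational $\psi$ the heart of $\sigma(w,0,z_j)$ at phase $\psi$ is then $\HH_{w*t}[\lfloor\psi\rfloor]$. The word $t$ is determined by $z_j$, $\psi$ and the diagram, so the same word works for $\D'$. Thus, for rational $\psi$ and $\epsilon$, each inclusion in \eqref{eq:distance} is a statement of the form
\[
\HH_{w*t}[m]\leq\HH_{w*u}[m'],\qquad m\leq m'.
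\]
If $m<m'$, it is true in both models by Lemma \ref{lemma:hearts}(2). If $m=m'$, it has the same truth value in both models by Proposition \ref{prop:order}.
\end{proof}

For $y\in V$ we abbreviate $\|Z_y\|_\sigma$ to $\|y\|_\sigma$.

\begin{prop}\label{prop:norms}
For all $(\sigma,\sigma')\in Y$ and $y\in V$ we have $\|y\|_\sigma=\|y\|_{\sigma'}$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:dense} and continuity, we may suppose that the pair is matched, with data $(w,\phi,z)$. Let $M\neq0$ be $\sigma'$-semistable, and put $\rho=|Z'_y(M)|/|Z'_z(M)|$. Choose $\zeta\in\C$ with $|\zeta|=1$ and $\zeta Z'_y(M)/Z'_z(M)=i\rho$.

For small $r>0$, the point $z_r=z+r\zeta y$ still satisfies $\theta_\phi(z_r)\in C_w$. By Lemma \ref{lemma:distance} and Theorem \ref{thm:deform},
\[
d\bigl(\sigma',\sigma'(w,\phi,z_r)\bigr)=d\bigl(\sigma,\sigma(w,\phi,z_r)\bigr)\leq\tfrac1\pi\arcsin\bigl(r\|y\|_\sigma\bigr).
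\]
The Harder--Narasimhan factors of $M$ with respect to $\sigma'(w,\phi,z_r)$ have phases within this distance of the $\sigma'$-phase of $M$. Their central charges add up to $(1+ir\rho)Z'_z(M)$. Hence
\[
\arctan(r\rho)\leq\arcsin(r\|y\|_\sigma).
\]
Dividing by $r$ and letting $r\to0$, we obtain $\rho\leq\|y\|_\sigma$. Since $M$ was arbitrary, $\|y\|_{\sigma'}\leq\|y\|_\sigma$. The reverse inequality follows by symmetry.
\end{proof}

\begin{coro}\label{coro:covering}
The maps $p$ and $p'$ are coverings.
\end{coro}

\begin{proof}
By symmetry it suffices to show that $p$ lifts paths. Let $\sigma_r$, $0\leq r\leq1$, be a path in $\Stab^\circ(\D)$, lying over the path $z_r$ in $V$. Suppose that it has a lift $(\sigma_r,\sigma'_r)$ for $r<r_0$. Fix a norm $|\cdot|$ on $V$. By compactness there is a constant $c$ with $\|y\|_{\sigma_r}\leq c|y|$ for all $r$ and $y$. By Proposition \ref{prop:norms}, the same bound holds for $\sigma'_r$ when $r<r_0$.

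By Theorem \ref{thm:deform}, the map $\Stab^\circ(\D')\to V$ therefore has a continuous section through $\sigma'_r$ on a ball centered at $z_r$, whose radius does not depend on $r$. Taking $r$ close to $r_0$, we extend the lift to a neighborhood of $r_0$ in $[0,1]$.
\end{proof}

\subsection{Passing to the quotients}

\begin{lemma}\label{lemma:twists}
Suppose that $\Phi\,\sigma(w_1,\phi_1,z_1)=\sigma(w_2,\phi_2,z_2)$ with $\Phi\in\Sph(\D)$. Then there is $\Phi'\in\Sph(\D')$ that acts on $V$ as $\Phi$ does and satisfies $\Phi'\sigma'(w_1,\phi_1,z_1)=\sigma'(w_2,\phi_2,z_2)$.

If $\D$ comes from a QP with blocks, the conclusion also holds when $\Phi$ is any product of spherical twists and their inverses that preserves $V$.
\end{lemma}

\begin{proof}
Replacing $\Phi$ by its inverse if necessary, we assume $\phi_1\leq\phi_2$. We first reduce to the case $\phi_1=\phi_2$. Let $\sigma=\sigma(w_1,\phi_1,z_1)$ and $\psi=\min(\phi_1+1,\phi_2)$. The heart $\HH$ of $\sigma$ at phase $\psi$ is $\HH_{w_1}[1]$ or $\Phi^{-1}\HH_{w_2}$. In both cases it has finite length, and $Z_{\theta_\psi(z_1)}$ is positive on its finitely many simple objects.

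This positivity persists under small changes of $\theta_\psi(z_1)$. By density it holds for some $\theta$ in a cone $C_{w_1*t}$. Lemma \ref{lemma:recognize} gives $\HH=\HH_{w_1*t}$, and therefore $\theta_\psi(z_1)\in C_{w_1*t}$. By \eqref{eq:rotate} we may replace $(w_1,\phi_1)$ with $(w_1*t,\psi)$ in both models. After finitely many such steps, $\phi_1=\phi_2$.

Now $\Phi\HH_{w_1}=\HH_{w_2}$. Proposition \ref{prop:seeds}(2) yields a permutation $\nu$ satisfying \eqref{eq:sameseed}. Proposition \ref{prop:seeds}(1), applied to $\D'$, yields $\Phi'\in\Sph(\D')$ taking $\HH'_{w_1}$ to $\HH'_{w_2}$ with the same permutation of blocks. Both $\Phi$ and $\Phi'$ send $z\in V$ to the element whose value on $\gamma^{w_2}_{\nu(i)}$ is $z(\gamma^{w_1}_i)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
The maps $p$ and $p'$ are open and surjective by Corollary \ref{coro:covering}. By symmetry, it remains to prove the following: if $\xi_1,\xi_2\in Y$ and $\Phi p(\xi_1)=p(\xi_2)$ with $\Phi\in\Sph(\D)$, then $p'(\xi_1)$ and $p'(\xi_2)$ lie in one orbit of $\Sph(\D')$.

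Choose a homeomorphism $f:N_1\to N_2$ between connected open neighborhoods of $\xi_1$ and $\xi_2$, with $pf=\Phi p$ and $f(\xi_1)=\xi_2$. The matched pairs form a dense open set, so there is $\xi\in N_1$ such that $\xi$ and $f(\xi)$ are both matched. Take $\Phi'$ as in Lemma \ref{lemma:twists}. The maps $\Phi'p'$ and $p'f$ lift the same map $N_1\to V$, and they agree at $\xi$. By uniqueness of lifts they agree on $N_1$. In particular, $\Phi'p'(\xi_1)=p'(\xi_2)$.
\end{proof}

\section{From punctures to orbifold points}\label{sec:orbifolds}

Recall that $\widetilde{\surf}$ is obtained from $\surf$ by declaring the orbifold points to be punctures. We shall assume that $\widetilde{\surf}$ is \emph{amenable} in the sense of \cite[Section 9]{BS}. This excludes the once-punctured closed surfaces and finitely many small spheres, discs and annuli.

Fix a tagged triangulation $\tau$ of $\surf$. For each $o\in\orb$, replace the pending arc ending at $o$ by the two tagged arcs $a_o$ and $a_o^{\bowtie}$ that differ only in their tags at $o$. The result is a tagged triangulation $\widetilde\tau$ of $\widetilde{\surf}$. Let $\widetilde{\D}$ be the category of Labardini-Fragoso's QP of $\widetilde\tau$ over $\C$. This QP is non-degenerate \cite{LF}. Let $\Stab_\triangle(\widetilde{\D})$ be the component of $\Stab(\widetilde{\D})$ containing the stability conditions with the standard heart. Let $\Sph_\triangle(\widetilde{\D})$ be the group generated by the twists at the individual simple objects of that heart and of its iterated simple tilts.

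\begin{thm}[\cite{BS}, in the form given in \cite{All}]\label{thm:BS}
There is an isomorphism of complex manifolds
\[
\Stab_\triangle(\widetilde{\D})/\Sph_\triangle(\widetilde{\D})\cong\QQ(\widetilde{\surf})
\]
under which central charges correspond to periods of $\sqrt\varphi$. In particular, the residue at $o\in\orb$ is a non-zero constant multiple of $Z(S_{a_o})-Z(S_{a_o^{\bowtie}})$.
\end{thm}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $\surf$ be a surface with marked points and orbifold points of order 2 that is not closed with exactly one puncture, and suppose that $\widetilde{\surf}$ is amenable. Let $\tau$ be a tagged triangulation of $\surf$, let $\omega:\orb\to\{\frac12,2\}$ be arbitrary, and let $(A,S)$ be any non-degenerate SP realizing $B(\tau,\omega)$. Then there is an isomorphism of complex manifolds
\[
\Stab^\circ(\D(A,S))\,/\,\Sph(\D(A,S))\;\cong\;\QQ(\surf).
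\]
Under it, central charges are periods of $\sqrt\varphi$, up to a fixed positive rescaling of the classes of the simple objects.
\end{thm}

\begin{lemma}\label{lemma:connected}
The space $\QQ(\surf)$ is connected.
\end{lemma}

\begin{proof}
First forget the signs, allow multiple zeros, and allow the poles at punctures and orbifold points to disappear. The resulting complex manifold is a bundle over the Teichm\"uller space of the underlying pointed surface with a tangent direction at each pole of order at least 3. A fiber consists of the differentials with at most the allowed pole orders whose leading coefficient at each of these poles lies on a prescribed open ray. The fibers are convex, so the manifold is connected. The space of unsigned differentials is the complement of an analytic subset, and is therefore connected as well.

The coefficients of the double poles at the punctures can be varied independently within a fiber, by the Riemann--Roch theorem. A small generic loop around the zero set of one of them changes the sign of the corresponding residue and of no other. Hence the signed space is connected.
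\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Partition $\widetilde\tau$ into the blocks $\{a_o,a_o^{\bowtie}\}$ and singletons. Each transposition $a_o\leftrightarrow a_o^{\bowtie}$ is an automorphism of the quiver of $\widetilde\tau$, and remains one after block mutations. Together with non-degeneracy, this shows that the QP of $\widetilde\tau$ is a QP with blocks. Its quiver is the local unfolding of the orbifold matrix \cite{FeShTu}, so its diagram is the common diagram of the matrices $B(\tau,\omega)$. (A global sign coming from conventions is harmless: it corresponds to reversing the orientation, and $\surf$ admits an orientation-reversing diffeomorphism.)

Thus $\widetilde{\D}$ and $\D(A,S)$ are models of one diagram, which has dense fan by Theorem \ref{thm:dense}. By Theorem \ref{thm:comparison}, it suffices to identify $\Stab^\circ(\widetilde{\D})/\Sph(\widetilde{\D})$ with $\QQ(\surf)$.

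The central charges $Z_z$ of $\widetilde{\D}$ are exactly those that vanish on the classes $[S_{a_o}]-[S_{a_o^{\bowtie}}]$. These classes lie in the kernel of the Euler form, so all spherical twists fix them. By Theorem \ref{thm:BS}, the stability conditions in $\Stab_\triangle(\widetilde{\D})$ with these central charges form the full preimage of $\QQ(\surf)$. The group $\Sph_\triangle(\widetilde{\D})$ permutes the connected components of this preimage, and $\Stab^\circ(\widetilde{\D})$ is one of them. The image of a component is therefore open and closed in $\QQ(\surf)$. By Lemma \ref{lemma:connected}, we obtain a surjective local biholomorphism
\[
\Stab^\circ(\widetilde{\D})\longrightarrow\QQ(\surf),
\]
which is constant on the orbits of the subgroup $\Sph(\widetilde{\D})\subseteq\Sph_\triangle(\widetilde{\D})$.

Suppose that $\sigma_1,\sigma_2\in\Stab^\circ(\widetilde{\D})$ have the same image. Then $\sigma_2=\Phi\sigma_1$ for some $\Phi\in\Sph_\triangle(\widetilde{\D})$, and $\Phi$ preserves $V$ and $\Stab^\circ(\widetilde{\D})$. Apply the results of Section \ref{sec:comparison} with $\D=\D'=\widetilde{\D}$. By Lemma \ref{lemma:dense}, there is a point $\sigma$ such that $\sigma$ and $\Phi\sigma$ both have the form $\sigma(w,\phi,z)$. The second part of Lemma \ref{lemma:twists} gives $\Phi'\in\Sph(\widetilde{\D})$ that agrees with $\Phi$ on $V$ and at $\sigma$. By uniqueness of lifts, $\Phi'$ and $\Phi$ agree on all of $\Stab^\circ(\widetilde{\D})$. Hence $\sigma_2=\Phi'\sigma_1$, and the fibers of our map are precisely the orbits of $\Sph(\widetilde{\D})$.
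\end{proof}

\begin{coro}\label{coro:GLF}
For $\surf$ as in Theorem \ref{thm:main}, with $|\marked|\geq7$ if $\Sigma$ is a sphere, the conclusion of the theorem holds for the SPs $(A(\tau),S(\tau,\mathbf{x}))$ of \cite{GLF1}, for every tuple $\mathbf{x}$ of non-zero scalars.
\end{coro}

\begin{proof}
These SPs are non-degenerate by \cite[Corollary 8.5]{GLF1}.
\end{proof}

In particular, the change of sign in $\mathbf{x}$ that accompanies the flip of a pending arc in \cite{GLF1} has no effect on the stability space modulo twists.

\section{Examples}\label{sec:examples}

\subsection{Types $\mathbb{B}_n$ and $\mathbb{C}_n$}

Let $\surf$ be an unpunctured $(n+1)$-gon with one orbifold point, where $n\geq4$. The two weights give matrices of types $\mathbb B_n$ and $\mathbb C_n$. A differential on $\surf$ lives on the projective line, with a simple pole at $0$ and a pole of order $n+3$ at $\infty$. The marking singles out a coordinate $x$ in which
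\[
\varphi=\frac{x^n+c_1x^{n-1}+\dots+c_n}{x}\,dx^2.
\]
So in both types the stability space modulo twists is the space of unordered configurations of $n$ points in $\C\setminus\{0\}$. This is the regular orbit space of the Weyl group, as one expects in finite type.

\subsection{Polygons with two orbifold points}

Let $\surf$ be an unpunctured $m$-gon with two orbifold points, where $m\geq3$. One choice of weights gives the type $\widetilde{\mathbb C}_m$ of \cite[Section 9]{GLF1}. The others give its Langlands dual and matrices whose skew-symmetrizers take the three values $1,2,4$. The differentials are
\[
\varphi=e^{u}\,\frac{(x-x_1)\cdots(x-x_m)}{x(x-1)}\,dx^2,
\]
and the marking fixes the branch $u$ of the logarithm. For all four choices of weights, the stability space modulo twists is the product of $\C$ with the space of unordered configurations of $m$ points in $\C\setminus\{0,1\}$.

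\subsection{Inequivalent potentials}

For $\orb=\varnothing$, Theorem \ref{thm:main} says that the correspondence of Theorem \ref{thm:BS} holds for every non-degenerate potential over every field. For instance, it holds for the wild non-degenerate potential found in \cite{GLS} on the torus with one boundary component and one marked point.

\subsection{Exceptional types}

It is shown in \cite{Dense} that the fan is dense in the types $G_2^{(*,+)}$, $G_2^{(*,*)}$, $F_4^{(*,+)}$, $F_4^{(*,*)}$ and $X_6$, and that it is not dense in type $X_7$. For each of the first five diagrams, Theorem \ref{thm:comparison} shows that all non-degenerate SPs have the same stability space modulo twists, whichever matrix with that diagram they realize. We do not give a geometric description of these five spaces.

\section{Technical proofs}\label{sec:technical}

\subsection{Silting objects}

By \eqref{eq:basechange} and the proof of Lemma \ref{lemma:hearts}, extension of scalars identifies the hearts $\HH_w$ of an SP with those of its split QP. It preserves their order and is compatible with the twists. It is therefore enough to prove Propositions \ref{prop:order} and \ref{prop:seeds} for QPs with blocks.

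Let $\Gamma$ be the Ginzburg algebra of a QP with blocks, and let $\mathcal C=\per\Gamma/\D$ be its cluster category. We use the following standard facts. The first three come from \cite{KY} and \cite{AI}; see also \cite[Section 7]{Kel}. The fourth is the fundamental domain theorem of \cite{Am} and \cite[Section 2]{Pla}, whose proof does not depend on the ground field.

\begin{enumerate}
\item[(T1)] Each $\HH_w$ has a dual silting object $T_w\in\per\Gamma$, with $T_\varnothing=\Gamma$. Its indecomposable summands correspond to the simple objects of $\HH_w$, and their classes are dual to those of the simple objects under the Euler pairing $\chi$. We write $T_{w,i}$ for the sum of the summands in block $i$.

\item[(T2)] We have $\HH_w\leq\HH_v$ if and only if $\Hom(T_w,T_v[m])=0$ for all $m>0$. If $\HH_w[m]\leq\HH_v\leq\HH_w[m+1]$, then $T_v$ belongs to the category $\add T_w[m]*\add T_w[m+1]$ of extensions. The two terms of a minimal presentation of a summand of $T_v$ then have no indecomposable summand in common.

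\item[(T3)] If $v=w(k,+)$, then $T_{v,j}=T_{w,j}$ for $j\neq k$, and there is a triangle
\begin{equation}\label{eq:exchange}
T_{w,k}\longrightarrow L\xrightarrow{\ g\ }T_{v,k}\longrightarrow T_{w,k}[1],\qquad
L=\bigoplus_{j\neq k}T_{w,j}^{\,a_j},\quad a_j=[s^w_{kj}]_+\sqrt{n_k/n_j},
\end{equation}
in which $g$ is a right approximation by $\add\bigoplus_{j\neq k}T_{w,j}$. The mutations in the two directions become isomorphic in $\mathcal C$. So the image of $T_{w,i}$ in $\mathcal C$ depends only on the underlying word of $w$, modulo cancellation of two equal adjacent letters.

\item[(T4)] The quotient functor $\per\Gamma\to\mathcal C$ is fully faithful on $\add T_w[m]*\add T_w[m+1]$, for all $w$ and $m$.
\end{enumerate}

There are no arrows inside a block. Hence in (T3) every radical morphism from an object of $\add T_v$ to $T_{v,k}$ factors through the other blocks, and so through $g$.

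\subsection{Proof of Proposition \ref{prop:order}}

Replacing the QP by its mutation along $w$, we may assume that $w=\varnothing$. For a word $t$ we abbreviate the index $\varnothing*t$ to $t$. All the objects $T_t$ lie in $\add\Gamma*\add\Gamma[1]$, so $\Hom(T_t,T_u[m])=0$ for $m\geq2$. Put
\[
e_{ij}(t,u)=\frac{\dim\Hom(T_{t,i},T_{u,j}[1])}{\sqrt{n_in_j}}.
\]
By (T2), $\HH_t\leq\HH_u$ if and only if all the $e_{ij}(t,u)$ vanish. We will show that these numbers are finite and depend only on the diagram.

Fix $t$ and $i$. Let $u$ and $u'$ be two words, one of which is obtained from the other by appending the letter $k$. Name them so that $\HH_{u'}$ is the forward tilt of $\HH_u$. For $X\in\per\Gamma$, let
\[
N(X)=\operatorname{coker}\bigl(\Hom(X,L)\xrightarrow{\ g\ }\Hom(X,T_{u',k})\bigr),
\]
with $L$ and $g$ as in \eqref{eq:exchange}. Applying $\Hom(T_{t,i},-)$ to that triangle gives an exact sequence
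\begin{equation}\label{eq:fourterm}
0\to N(T_{t,i})\to\Hom(T_{t,i},T_{u,k}[1])\to\Hom(T_{t,i},L[1])\to\Hom(T_{t,i},T_{u',k}[1])\to0.
\end{equation}

We compute $N(T_{t,i})$ by moving $T_{t,i}$ into another fundamental domain. Let $\overline{u'}$ be the word $u'$ read backwards, and put $v=(\varnothing*u')\circ(\overline{u'}\,t)$. This signed word depends only on $t$, $u'$ and the diagram. Its underlying word is $u'\,\overline{u'}\,t$, so $T_{v,i}\cong T_{t,i}$ in $\mathcal C$ by (T3).

The objects $T_{t,i}$, $L$ and $T_{u',k}$ lie in $\add\Gamma*\add\Gamma[1]$. By Lemma \ref{lemma:hearts}(2) and (T2), the objects $T_{v,i}$, $L$ and $T_{u',k}$ lie in $\add T_{u'}[-1]*\add T_{u'}$. By (T4), both $N(T_{t,i})$ and $N(T_{v,i})$ can be computed in $\mathcal C$. Hence they are isomorphic.

Choose a triangle $T_{v,i}\to X^0\to X^1\to T_{v,i}[1]$ with $X^0,X^1\in\add T_{u'}$ and with $X^0\to X^1$ in the radical. Since $T_{u'}$ is silting, the sequence
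\[
\Hom(X^1,-)\to\Hom(X^0,-)\to\Hom(T_{v,i},-)\to0
\]
is exact on $\add T_{u'}$. Therefore $N(X^1)\to N(X^0)\to N(T_{v,i})\to0$ is exact. For $X\in\add T_{u'}$, the space $N(X)$ is the quotient of $\Hom(X,T_{u',k})$ by the radical morphisms. So the map $N(X^1)\to N(X^0)$ is zero, and $\dim N(T_{v,i})$ is the number of indecomposable summands of $X^0$ that belong to block $k$.

As $X^0$ and $X^1$ have no common summand, this number is $\sum_M[\chi(T_{v,i},M)]_+$, where $M$ runs over the $n_k$ simple objects in block $k$ of $\HH_{u'}$. The functional $\chi(T_{v,i},-)$ equals $1$ on the simple objects in block $i$ of $\HH_v$, and $0$ on the others. By Lemma \ref{lemma:hearts}(1), it is $Z_z$ for the element $z$ with $z(\gamma^v_j)=\delta_{ij}\sqrt{n_i}$. Let $\kappa$ be the coefficient of $\gamma^v_i$ in the expansion of $\gamma^{u'}_k$ in the basis $\gamma^v$. The same lemma gives $\chi(T_{v,i},M)=\kappa\sqrt{n_i/n_k}$. Thus
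\[
\dim N(T_{t,i})=\sqrt{n_in_k}\,[\kappa]_+ .
\]

Taking dimensions in \eqref{eq:fourterm} and dividing by $\sqrt{n_in_k}$, we obtain
\begin{equation}\label{eq:recurrence}
e_{ik}(t,u)+e_{ik}(t,u')=[\kappa]_++\sum_{j\neq k}[s^u_{kj}]_+\,e_{ij}(t,u),
\qquad e_{ij}(t,u')=e_{ij}(t,u)\quad(j\neq k).
\end{equation}
The exact sequence also shows that the numbers attached to $u$ are finite if and only if those attached to $u'$ are. The block sizes have disappeared from \eqref{eq:recurrence}, and $\kappa$ depends only on the diagram and the words.

Finally, $e_{ij}(t,t)=0$ because $T_t$ is silting. Any word $u$ is reached from $t$ by deleting and appending final letters. So \eqref{eq:recurrence} determines all the $e_{ij}(t,u)$ from the diagram. \qed

\subsection{Proof of Proposition \ref{prop:seeds}}

Tilting commutes with autoequivalences. By Lemma \ref{lemma:hearts}(3) and induction on the length of $w_j$, there are $\Phi_1,\Phi_2\in\Sph(\D)$ with $\Phi_j\HH_{\varnothing*t_j}=\HH_{w_j}$ that preserve the labels of the blocks. By Lemma \ref{lemma:hearts}(1), two simple objects $M,M'$ of a heart $\HH_w$ are in the same block if and only if $Z_z(M)=Z_z(M')$ for all $z\in V$. So the partition into blocks depends only on the heart.

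Suppose that \eqref{eq:sameseed} holds. Then $C_{\varnothing*t_1}=C_{\varnothing*t_2}$, so $\HH_{\varnothing*t_1}=\HH_{\varnothing*t_2}$ by Lemma \ref{lemma:recognize}. Comparing the values of $Z_z$, we see that block $i$ in the first labeling is block $\nu(i)$ in the second, and that $\lambda_i=\lambda_{\nu(i)}$. So $\Phi=\Phi_2\Phi_1^{-1}$ has the properties required in (1).

For (2), the autoequivalence $\Psi=\Phi_2^{-1}\Phi\Phi_1$ is a product of spherical twists and their inverses, and it takes $T_{\varnothing*t_1}$ to $T_{\varnothing*t_2}$. An object of $\per\Gamma$ maps to its twist by a morphism whose cone lies in $\D$. Hence $\Psi X\cong X$ in $\mathcal C$ for every indecomposable summand $X$ of $T_{\varnothing*t_1}$. Both objects lie in $\add\Gamma*\add\Gamma[1]$, so by (T4) they are isomorphic in $\per\Gamma$.

It follows that $\HH_{\varnothing*t_1}=\HH_{\varnothing*t_2}$ and that $\Psi$ fixes each simple object of this heart up to isomorphism. The two labelings of its blocks differ by a permutation $\nu$, and this is the permutation induced by $\Phi$. Equal blocks have equal sizes, so $\lambda_i=\lambda_{\nu(i)}$. Now Lemma \ref{lemma:hearts}(1) gives \eqref{eq:sameseed}. \qed

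\end{document}
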